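\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\he}{\mathbb H^n}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Bounded primitives of Rumin forms]{Bounded primitives of Rumin forms on Heisenberg groups: sharp data and no loss on domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q=2n+2$, and let $m\in\{1,2\}$ be the order of Rumin's differential on $(h-1)$-forms of the Heisenberg group $\he$. Baldi, Franchi and Pansu proved that, for $h\ge2$, an exact $h$-form in $L^{Q/m}$ on a ball has a bounded primitive on a smaller ball. We remove the loss on domain, for every bounded smooth domain, with or without vanishing boundary values. We enlarge the class of data to weak $L^{Q/m}$, and further to scale invariant Morrey spaces, for which we find the exact threshold exponent in every degree. For data in $L^{Q/m}$, the primitive can be chosen both continuous and in the Folland--Stein space $W^{m,Q/m}$, up to the boundary. The proof is a direct construction. It also gives an endpoint Poincar\'e inequality in arbitrary Carnot groups.
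\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Euclidean problem}

A closed $h$-form in $L^N(\R^N)$ has a primitive whose gradient is in $L^N$. This just fails to imply boundedness. When $h=1$ nothing can be done, because the primitive is unique up to a constant. When $h\ge2$ there is much more freedom, and Bourgain \& Brezis \cite{BB03,BB07} showed that some primitive belongs to $L^\infty\cap\dot W^{1,N}$.

Their theorem has been sharpened in two directions. The space $\dot W^{1,N}$ can be replaced with other critical spaces: see \cite{BRWY} and the recent papers \cite{Ars1,Dai,Ars2}. If only boundedness is required, the problem is dual to an estimate for $L^1$ forms. The optimal Lorentz form of that estimate is due to Hernandez \& Spector \cite{HS} and Stolyarov \cite{Sto}; see also \cite{HRS}, and \cite{GHS} for compact Riemannian manifolds.

\subsection{Rumin forms on Heisenberg groups}

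On the Heisenberg group $\he$, of homogeneous dimension $Q=2n+2$, scale invariant inequalities are stated in Rumin's complex $(E_0^\bullet,d_c)$ \cite{R94}. Forms in $E_0^j$ have weight $w_j=j$ if $j\le n$, and $w_j=j+1$ if $j>n$. The operator $d_c:E_0^{j-1}\to E_0^j$ has order $m_j=w_j-w_{j-1}$ in the horizontal derivatives. Given the degree $h$ of the datum, we write
$$
m:=m_h,\qquad w:=w_{h-1},\qquad p:=Q/m .
$$
Thus $m=2$ if $h=n+1$ and $m=1$ otherwise, $w$ is the weight of the primitive, and $p$ is the critical exponent.

\subsection{Poincar\'e and Sobolev problems: definitions}

By a \emph{smooth domain} we mean a bounded connected open set $\Omega\subset\he$ with $C^\infty$ boundary. Characteristic points are allowed, so Kor\'anyi balls are smooth domains. Forms given on $\Omega$ are extended by zero, and norms are taken over $\he$ unless another set is indicated.

\begin{definition}
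Let $\Omega$ be a smooth domain. We consider three problems.
\begin{itemize}
\item[(P)] \emph{Poincar\'e problem.} A form $\omega\in L^1(\Omega,E_0^h)$ is admissible if $\omega=d_c\alpha$ in $\Omega$ for some $\alpha\in\mc D'(\Omega,E_0^{h-1})$. A solution is a form $\phi$ on $\he$ with $d_c\phi=\omega$ in $\Omega$.
\item[(S)] \emph{Sobolev problem.} A form $\omega\in L^1(\Omega,E_0^h)$ is admissible if $\omega=d_c\alpha$ in $\he$ for some distribution $\alpha$ supported in $\overline\Omega$. A solution is a form $\phi$ vanishing outside $\Omega$ with $d_c\phi=\omega$ in $\he$.
\item[(G)] \emph{Global problem.} A form $\omega\in L^1_{\rm loc}(\he,E_0^h)$ is admissible if it is exact in the sense of distributions. A solution is a primitive on $\he$.
\end{itemize}
\end{definition}

Data will be measured in the Lorentz spaces $L^{p,q}$ and in the scale invariant Morrey spaces $\mc M_r$, $1\le r\le p$, with norm
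$$
\|\omega\|_{\mc M_r}:=\sup_{z\in\he,\ t>0}\ t^m\Big(\frac1{|B(z,t)|}\int_{B(z,t)}|\omega|^r\Big)^{1/r}.
$$
These spaces grow as $r$ decreases, and $\mc M_p=L^p\subset L^{p,\infty}\subset\mc M_r$ for $r<p$.

\subsection{State of the art}

Exponents below $p$ were treated by Baldi, Franchi \& Pansu in \cite{BFP2,BFP3}. In \cite{BFP5} they reached the endpoint: for $2\le h\le 2n+1$,
\begin{equation}\label{old}
\|\phi\|_{L^\infty}\le C\|\omega\|_{L^p},
\end{equation}
both globally and in the \emph{interior} sense. The latter means that $\phi$ is found on a smaller ball in the Poincar\'e problem, and is supported in a larger ball in the Sobolev problem. In \cite{BFP6} they showed that the primitive in the global and interior Poincar\'e inequalities can be taken continuous. To our knowledge these are the strongest results available. They are proved by duality, and rest ultimately on an inequality of Chanillo \& Van Schaftingen \cite{CVS}.

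Concerning Sobolev regularity of bounded solutions, the closest subelliptic work is that of Wang \& Yung \cite{WY}. They extended the approximation lemma of \cite{BB07} to stratified groups and applied it to $\bar\partial_b$. For Rumin forms on other Carnot groups, see \cite{PR} for non-endpoint inequalities and \cite{BR} for the Cartan group.

\subsection{Main results and outline of the proofs}

Set
$$
r_h:=\frac{Q-w}{m}=
\begin{cases}
Q-h+1&\text{if }2\le h\le n,\\
(n+2)/2&\text{if }h=n+1,\\
Q-h&\text{if }n+2\le h\le 2n+1.
\end{cases}
$$
Notice that $1\le r_h<p$.

\begin{theorem}\label{morrey}
Let $2\le h\le2n+1$ and $1<r\le p$, and let $\Omega$ be a smooth domain. For each of the problems {\rm(P), (S), (G)} we have:
\begin{itemize}
\item[i)] if $r>r_h$, every admissible $\omega\in\mc M_r$ has a solution $\phi$ with
$$\|\phi\|_{L^\infty}\le C\|\omega\|_{\mc M_r},\qquad C=C(n,r,\Omega);$$
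\item[ii)] if $r\le r_h$, some admissible $\omega\in\mc M_r$ has no bounded solution.
\end{itemize}
\end{theorem}

For data in a Lorentz space, the bounded primitive can be given maximal regularity as well. Here $\nabla^m$ stands for the horizontal derivatives of order $m$.

\begin{theorem}\label{lorentz}
Let $2\le h\le2n+1$ and $1\le q\le\infty$, and let $\Omega$ be a smooth domain. For each of the problems {\rm(P), (S), (G)}, every admissible $\omega\in L^{p,q}$ has a solution $\phi$ with
$$
\|\phi\|_{L^\infty}+\|\nabla^m\phi\|_{L^{p,q}}\le C\|\omega\|_{L^{p,q}},\qquad C=C(n,q,\Omega).
$$
If $q<\infty$, then $\phi$ can moreover be taken continuous on $\he$ and vanishing at infinity.
\end{theorem}

The case $q=p$ already contains \eqref{old} and its continuous version, with no loss on domain. All norms above are scale invariant, so the constants are the same for all Kor\'anyi balls. In particular, the global Sobolev inequalities follow from case (S).

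\begin{remark}
Among rearrangement invariant spaces $X$ on $\Omega$, the space $L^{p,\infty}$ is the largest for which one can have $\|\phi\|_{L^\infty}\le C\|\omega\|_X$. Indeed, assume $e\in\Omega$ and fix $u\in\mc D(B(e,1),E_0^{h-1})$ with $d_cu\ne0$. The form $d_c(u\circ\delta_{1/t})$ is bounded by $Ct^{-m}\one_{B(e,t)}$. By scaling, all its primitives have sup norm at least some $c>0$ independent of $t$. Hence $\|\one_E\|_X\ge c'|E|^{1/p}$ for $E\subset\Omega$, which gives $X\subset L^{p,\infty}$.
\end{remark}

In a general Carnot group, Rumin forms of a given degree may have several weights. There we prove the following.

\begin{theorem}\label{carnot}
Let $\G$ be a Carnot group of homogeneous dimension $Q$, let $2\le h\le\dim\G$, and let $w$ be the largest weight occurring in $E_0^{h-1}$. There exist $\lambda>1$ and $C$ such that every $d_c$-closed $h$-form $\omega=\sum_{m\ge1}\omega_m$ on $B(e,\lambda)$, with $\omega_m\in L^{Q/m,\infty}$ of weight $w+m$, has a primitive $\phi$ on $B(e,1)$ with
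$$
\|\phi\|_{L^\infty(B(e,1))}\le C\sum_m\|\omega_m\|_{L^{Q/m,\infty}(B(e,\lambda))}.
$$
If $E_0^{h-1}$ has only one weight, as always happens for $h=2$ and $h=\dim\G$, then all weights of $E_0^h$ exceed $w$, and the inequality also holds globally on $\G$.
\end{theorem}

Section \ref{prelim} collects standard facts. In Section \ref{homotopy} we construct a primitive on all of $\Omega$ as a superposition of pieces, one for each scale. As in de Rham's regularization and in \cite{IL}, we average Cartan's formula. As in \cite{BFP2}, we pass to Rumin forms through Rumin's projections. The maps that we average push $\overline\Omega$ into $\Omega$ in a direction that depends on the scale, and this takes care of characteristic points. (For the metric regularity of smooth domains in step two, see \cite{MM}.)

The pieces can add up to something unbounded only near sets of dimension less than $w$. In Section \ref{tools} we construct matrix fields with closed columns which are positive on such a set and almost nonnegative everywhere. In Section \ref{correction} these fields are used to shrink each partial sum before the next piece is added. Sections \ref{proofs} and \ref{sec carnot} contain the proofs of the theorems.

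Damping partial sums scale by scale is an idea of Bourgain \& Brezis \cite{BB03,BB07}. Their damping factors are scalar and change the differential, so that an iteration is needed; here the corrections are closed. The principle that endpoint estimates come from the impossibility of concentrating on small sets appears, on the dual side, in \cite{ASW,Sto,SS}. The use of projections in Section \ref{tools} is modelled on the proof that normal currents do not charge small sets \cite[\S4.1]{Fed}.

\section{Heisenberg groups: notation and preliminary results}\label{prelim}

Points of $\he=\R^{2n+1}$ are written $z=(x,y,\tau)$. The identity is $e=0$, and
$$
z\cdot z'=\Big(x+x',\,y+y',\,\tau+\tau'+\tfrac12\textstyle\sum_i(x_iy_i'-y_ix_i')\Big),\qquad \delta_tz=(tx,ty,t^2\tau).
$$
The Euclidean norm is $|z|$. Balls refer to the distance $d(z,z')=\rho(z^{-1}\cdot z')$, where $\rho(z)^4=|(x,y)|^4+16\tau^2$. Notice that $\{|z|\le1/5\}\subset B(e,1)$. Let $W_1,\dots,W_{2n},T$ be the left-invariant fields that agree with the coordinate fields at $e$, and let $\theta=d\tau-\frac12\sum(x_idy_i-y_idx_i)$. We denote by $\nabla^iu$ the collection of all derivatives $W_{a_1}\cdots W_{a_i}u$. Since $d$ is equivalent to the Carnot--Carath\'eodory distance,
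\begin{equation}\label{lip}
|u(z)-u(z')|\le C\,d(z,z')\,\|\nabla u\|_{L^\infty}.
\end{equation}

\subsection{Averages and kernels}

Let $A_tf(z)$ be the mean value of $|f|$ on $B(z,t)$, and let $M$ be the uncentred maximal operator. We write $f*\kappa(z)=\int f(z')\kappa(z'^{-1}\cdot z)\,dz'$ and $\kappa_t=t^{-Q}\kappa\circ\delta_{1/t}$. In the next two lemmas $1\le q\le\infty$.

\begin{lemma}\label{spread}
If $g_k\ge0$ and $t_k>0$, then $\|\sum_kA_{t_k}g_k\|_{L^{p,q}}\le C\|\sum_kg_k\|_{L^{p,q}}$. The same holds with integrals in place of sums.
\end{lemma}

\begin{proof}
For $f\ge0$ we have $\int f\sum A_{t_k}g_k=\sum\int g_kA_{t_k}f\le\int Mf\sum g_k$, and $M$ is bounded on the associate space $L^{p',q'}$.
\end{proof}

\begin{lemma}\label{cz}
If $\kappa\in\mc D(B(e,1))$ has integral zero, then the operator $f\mapsto\sup_{0<a<b}|\int_a^bf*\kappa_t\,\frac{dt}t|$ is bounded on $L^{p,q}$.
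\end{lemma}

\begin{proof}
The kernel $K=\int_0^\infty\kappa_t\,dt/t$ is smooth away from $e$, homogeneous of degree $-Q$, and has mean zero on annuli. For such kernels, $T_*f=\sup_a|f*(K\one_{\rho\ge a})|$ is bounded on $L^s$ for $1<s<\infty$ \cite[I.7 and XII.5]{Stein}. The function $\int_a^\infty\kappa_t\,dt/t$ equals $K$ where $\rho\ge a$, and is $O(a^{-Q})$ elsewhere. So our operator is at most $2T_*f+CMf$, and we conclude by interpolation.
\end{proof}

\subsection{Rumin's complex}

Forms are identified with their coefficients in a left-invariant frame. We use the following properties; see \cite{R94,BFTT} and \cite[\S2.2 and Appendix]{BFP5}.

\begin{itemize}
\item The operators $\iota:=\Pi_E|_{E_0}$, from Rumin forms to de Rham forms, and $\pi:=\Pi_{E_0}\Pi_E$, in the opposite direction, are differential operators. They commute with pull-back by left translations and dilations, and
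$$d\iota=\iota d_c,\qquad d_c\pi=\pi d,\qquad \pi\iota=\mathrm{Id},\qquad \pi|_{E_0}=\mathrm{Id}.$$
Hence a $d$-closed section of $E_0^j$ is $d_c$-closed, and smooth $d_c$-closed forms of positive degree on $\he$ are exact.
\item On $E_0^j$ we have $\delta_t^*\alpha=t^{w_j}\alpha\circ\delta_t$. Moreover $\star E_0^j=E_0^{2n+1-j}$, and $\int d_c\alpha\wedge\beta=\pm\int\alpha\wedge d_c\beta$ when $\beta$ has compact support.
\item For $j\le n$, the fibre $E_0^j$ consists of the primitive horizontal covectors. For $j>n$, it consists of the covectors $\theta\wedge\xi$ with $\xi$ horizontal and $d\theta\wedge\xi=0$.
\end{itemize}
The group $\mathrm{Sp}(2n,\R)$ acts on the variables $(x,y)$ by automorphisms of $\he$ that preserve $\theta$ and commute with dilations. By the last item and the Lefschetz decomposition, it acts on each fibre $E_0^j$ as on a space of primitive covectors, hence irreducibly \cite[Theorem 17.5]{FH}.

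We also need a Euclidean fact \cite[Theorem 1.1]{CM}. On a bounded Lipschitz domain $\Omega$, the range of $d:W^{k+1,2}_{\rm Euc}\to W^{k,2}_{\rm Euc}$ has finite codimension in the space of closed forms. This holds both for forms on $\Omega$ and for forms on the whole space supported in $\overline\Omega$. The range is therefore closed, and its elements have primitives of controlled norm.

\section{Homotopy formul\ae\ up to the boundary}\label{homotopy}

Fix a smooth domain $\Omega$ and one of the problems (P), (S). Choose $f\in C^\infty(\he)$, constant outside a compact set, with $\{f=0\}=\partial\Omega$ and $df\neq0$ there. We choose its sign so that
$$
\Omega=\{f<0\}\ \text{ in case (P)},\qquad \Omega=\{f>0\}\ \text{ in case (S)}.
$$
Put $d_\partial(z)=\dist(z,\partial\Omega)$.

\begin{lemma}\label{push}
There exist $\eps\in(0,1/10]$ and a smooth map $(t,z)\mapsto\nu_t(z)\in\R^{2n+1}$ on $(0,\infty)\times\he$, with $|\nu_t|\le\eps$, such that the following hold for $0<t\le1$:
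\begin{itemize}
\item[i)] there is an open set $O_t\supset\{f\le0\}$ which is sent into $\{f<0\}$ by all the maps
$$\Psi_{t,\zeta}(z):=z\cdot\delta_t(\nu_t(z)+\zeta),\qquad|\zeta|\le\eps/20;$$
\item[ii)] $\nu_t(z)=0$ if $d_\partial(z)\ge t$;
\item[iii)] each derivative of $(s,z')\mapsto\nu_{st}(z\cdot\delta_tz')$ at $(1,e)$ is bounded independently of $z$ and $t$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D_tf=(tW_1f,\dots,tW_{2n}f,t^2Tf)$ and $a_t=(f^2+|D_tf|^2)^{1/2}$. Then $a_t\ge t^2a_1\ge ct^2$ for $t\le1$. Put $\mu=f/a_t$ and $g=D_tf/a_t$, so that $\mu^2+|g|^2=1$. For fixed $z$ and $t\le1$, consider
$$\tilde f(z')=f(z\cdot\delta_tz')/a_t(z).$$
Its value at $e$ is $\mu(z)$, and its Euclidean gradient at $e$ is $g(z)$. On $\{|z'|\le1\}$, each derivative of order at least $2$ of the numerator is $O(t^2)$. So each such derivative of $\tilde f$ is bounded uniformly in $z$ and $t$. In particular, for some $C_0\ge1$,
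\begin{equation}\label{taylor}
|\tilde f(z')-\mu-\scal g{z'}|\le C_0|z'|^2\qquad\text{for }|z'|\le1.
\end{equation}
Let $\eps=1/(10C_0)$. Take $\varphi\in\mc D((-\eps/2,\eps/2))$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-\eps/4,\eps/4]$, and set
\begin{equation}\label{nu}
\nu_t=-\eps\,\varphi(\mu)\,g,\qquad O_t=\{\mu<\eps/4\}.
\end{equation}

By \eqref{taylor}, $\tilde f(\nu_t(z)+\zeta)\le\mu-\eps\varphi(\mu)(1-\mu^2)+\eps/5$. This is negative both when $\mu\le-\eps/4$ and when $|\mu|\le\eps/4$, which proves i).

If $\nu_t(z)\ne0$, then $|\mu|<\eps/2$, and \eqref{taylor} gives $\tilde f(-\eps g)<0<\tilde f(\eps g)$. So $\tilde f$ has a zero in $B(e,1)$, which proves ii).

Finally, $\nu_{st}(z\cdot\delta_tz')$ is the result of applying formula \eqref{nu} to $\tilde f$ at $(s,z')$. The corresponding denominator equals $1$ at $(1,e)$, and the derivatives of $\tilde f$ at $e$ are uniformly bounded. This proves iii).
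\end{proof}

\begin{proposition}\label{linear}
Let $1\le h\le2n+1$. There are linear operators $H_t$, $0<t\le1$, with smooth kernels, from Rumin $h$-forms to Rumin $(h-1)$-forms, with the following property. For every admissible $\omega$ there is a form $u_0$, supported in a fixed compact set, with $\|u_0\|_{C^4}\le C\|\omega\|_{L^1}$, such that, setting
$$u^{(t)}:=u_0+\int_t^1H_s\omega\,\frac{ds}s,$$
we have:
\begin{itemize}
\item[i)] $|\nabla^iH_t\omega|\le C_i\,t^{m-i}A_t\omega$ for all $i\ge0$;
\item[ii)] $H_t\omega=t^m\omega*\kappa_t$ on $\{d_\partial>t\}$, for a fixed matrix kernel $\kappa\in\mc D(B(e,1))$;
\item[iii)] in case {\rm(S)}, $u_0$ and $H_t\omega$ vanish outside $\Omega$;
\item[iv)] $|d_cu^{(t)}|\le CA_t\omega$ in $\Omega$, and $d_cu^{(t)}\to\omega$ a.e.\ in $\Omega$ and in $L^1(\Omega)$ as $t\to0$;
\item[v)] $\|\nabla^mu^{(t)}\|_{L^{p,q}}\le C\|\omega\|_{L^{p,q}}$ for $1\le q\le\infty$, uniformly in $t$.
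\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: the operators.} Cartan's formula reads $\partial_t\Psi_{t,\zeta}^*=dJ_{t,\zeta}+J_{t,\zeta}d$, where
$$(J_{t,\zeta}\beta)(X_1,X_2,\dots)=\beta(\partial_t\Psi_{t,\zeta},d\Psi_{t,\zeta}X_1,d\Psi_{t,\zeta}X_2,\dots).$$
Fix $\psi\in\mc D(\{|\zeta|<\eps/20\})$ with integral $1$, and define in every degree
$$
S_t=\pi\Big(\int\Psi_{t,\zeta}^*\,\psi(\zeta)\,d\zeta\Big)\iota,\qquad H_t=-t\,\pi\Big(\int J_{t,\zeta}\,\psi(\zeta)\,d\zeta\Big)\iota .
$$
Then
\begin{equation}\label{cartan}
d_cS_t=S_td_c,\qquad -t\,\partial_tS_t=d_cH_t+H_td_c .
\end{equation}
Take $\Psi_{t,\zeta}(z)$ as the variable of integration, and integrate $\iota$ by parts. This shows that $S_t$ and $H_t$ have kernels that are smooth in all variables, including $t$. The kernels at $z$ are supported in the compact set $\{\Psi_{t,\zeta}(z):|\zeta|\le\eps/20\}\subset B(z,t)$. Hence \eqref{cartan} extends to distributions.

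Conjugation by $z'\mapsto z\cdot\delta_tz'$ turns $\Psi_{st,\zeta}$ into
$$z'\mapsto z'\cdot\delta_s\big(\nu_{st}(z\cdot\delta_tz')+\zeta\big).$$
It turns $S_t$ and $H_t$ into the operators built from this family at $s=1$. By Lemma \ref{push} iii), each derivative of their kernels at $z'=e$ is uniformly bounded. Scaling back according to the weights, we get i), as well as $|\nabla^iS_t\omega|\le C_it^{-i}A_t\omega$.

On $\{d_\partial>t\}$ the operators coincide with those built from the right translations $z\mapsto z\cdot\delta_t\zeta$. The latter are left-invariant, and are conjugate to one another by dilations. So they have the form
\begin{equation}\label{conv}
\omega\mapsto\omega*\kappa^0_t,\qquad\omega\mapsto t^m\omega*\kappa_t,\qquad\text{with }\kappa^0,\kappa\in\mc D(B(e,1)).
\end{equation}
This proves ii). On smooth forms the first operator tends to $\pi\iota=\mathrm{Id}$ as $t\to0$. Hence $\int\kappa^0$ is the identity matrix.

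\emph{Step 2: the form $u_0$.} Write $\omega=d_c\alpha$ as in the definition of admissibility. By Lemma \ref{push} i), the values of $S_t\beta$ and $H_t\beta$ on $O_t$ depend only on the restriction of $\beta$ to $\{f<0\}$.

In case (P), it follows that $S_1\alpha$ is defined and smooth near $\overline\Omega$, and that $H_td_c\omega=0$ in $\Omega$. In case (S), it follows that $S_1\alpha$ and $H_t\omega$ are compactly supported in $\Omega$; also $d_c\omega=0$.

In both cases $\iota S_1\omega=d\,\iota S_1\alpha$, and each Euclidean Sobolev norm of $\iota S_1\omega$ is at most $C\|\omega\|_{L^1}$. By the result of \cite{CM} recalled above, $\iota S_1\omega=d\gamma$ in $\Omega$ with $\|\gamma\|_{W^{k+1,2}_{\rm Euc}}\le C_k\|\omega\|_{L^1}$. In case (S), $\gamma$ is supported in $\overline\Omega$. In case (P), we extend $\gamma$ with support in a fixed compact set. For $k$ large, $u_0:=\pi\gamma$ satisfies the $C^4$ bound and iii).

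Now $d_cu_0=S_1\omega$ in $\Omega$, so \eqref{cartan} gives $d_cu^{(t)}=S_t\omega$ in $\Omega$. By \eqref{conv}, $S_t\omega\to\omega$ at Lebesgue points in $\Omega$. Since $|S_t\omega|\le CA_t\omega$ and $A_t\omega$ converges in $L^1$, iv) follows.

\emph{Step 3: proof of} v). The term $u_0$ is harmless. At a point $z\notin\partial\Omega$, the contribution of the scales $s<d_\partial(z)$ is controlled by ii) and Lemma \ref{cz}, applied to $\nabla^m\kappa$. By i), the other scales contribute at most $C\int_{d_\partial(z)\le s\le1}A_s\omega(z)\,ds/s$.

For such an $s$, choose $z_0\in\partial\Omega$ with $d(z,z_0)\le s$. The set of points $\Psi_{s,\zeta}(z_0)$, $|\zeta|\le\eps/20$, lies in $B(z_0,s)\setminus\partial\Omega$. It contains a ball of radius $2cs$, with $c>0$ depending only on $\eps$ and $n$. Hence $E_s:=\{cs\le d_\partial\le s\}$ fills a fixed proportion of $B(z,2s)$, and
$$A_s\omega(z)\le CA_{2s}(\one_{E_s}M\omega)(z).$$
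Since $\int_0^1\one_{E_s}\,ds/s\le\log(1/c)$, Lemma \ref{spread} completes the proof.
\end{proof}

\section{Intermediate tools: closed forms adapted to thin sets}\label{tools}

Fix $\chi\in\mc D(B(e,2))$ with $0\le\chi\le1$ and $\chi=1$ on $B(e,1)$. We first show how to cut off a closed form.

\begin{lemma}\label{cutoff}
Let $\alpha$ be a smooth $d_c$-closed form of degree $j\ge1$ on $\he$. There exists $\beta\in C^4_c(B(e,2),E_0^{j-1})$ such that $d_c\beta=\alpha$ on $B(e,1)$ and
$$
\|d_c\beta-\chi\alpha\|_{L^\infty}\le C\|\alpha\|_{L^{2Q}(B(e,2))},\qquad\|d_c\beta\|_{L^1}\le C\|\alpha\|_{L^1(B(e,2))}.
$$
\end{lemma}

\begin{proof}
Apply Proposition \ref{linear} in degree $j$, in case (P), with $\Omega=B(e,2)$ and $\omega=\one_\Omega\alpha$. We have $A_t\omega\le Ct^{-1/2}\|\omega\|_{L^{2Q}}$ and $\|A_t\omega\|_{L^1}=\|\omega\|_{L^1}$. By i), the limit $u=\lim_{t\to0}u^{(t)}$ exists, and
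$$\|\nabla^iu\|_{L^\infty}\le C\|\omega\|_{L^{2Q}},\qquad\|\nabla^iu\|_{L^1}\le C\|\omega\|_{L^1}\qquad\text{for }0\le i<m_j.$$
By ii), locally in $\Omega$ the small scales contribute the convolution of the smooth form $\alpha$ with an integrable kernel of compact support. So $u\in C^4(\Omega)$, and $d_cu=\alpha$ there by iv). Take $\beta=\chi u$. The difference $d_c\beta-\chi\alpha=[d_c,\chi]u$ involves only $\nabla^iu$ with $i<m_j$, and the estimates follow.
\end{proof}

For $1\le j\le 2n$, define $P_j:\he\to\R^j$ by
$$
P_j(z)=\begin{cases}(x_1,\dots,x_j)&\text{if }j\le n,\\[1mm]
\big(x_{l+1},\dots,x_n,\ y,\ \tau+\frac12\sum_{i\le l}x_iy_i\big)&\text{if }j>n,\text{ where }l=2n+1-j.\end{cases}
$$
Let $\xi_j$ be the pull-back by $P_j$ of the volume form of $\R^j$. In the two cases it equals, respectively,
$$dx_1\wedge\dots\wedge dx_j,\qquad dx_{l+1}\wedge\dots\wedge dx_n\wedge dy_1\wedge\dots\wedge dy_n\wedge\theta .$$
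So $\xi_j$ is a left-invariant unit section of $E_0^j$. For every smooth $g$ on $\R^j$, the form $(g\circ P_j)\xi_j$ is the pull-back of a form of top degree. It is therefore $d$-closed, hence $d_c$-closed.

We need two estimates:
\begin{equation}\label{proj}
|P_j(\overline{B(z,t)})|\le Ct^{w_j},\qquad\int_B|g\circ P_j|\le C_B\int_{\R^j}|g|\quad\text{for bounded }B .
\end{equation}
The second holds because $P_j$, together with the omitted coordinates, forms a volume preserving coordinate system on $\R^{2n+1}$. The first is clear if $j\le n$ or $z=e$. If $j>n$, the last component $\tilde\tau$ of $P_j$ satisfies
$$\tilde\tau(z\cdot z')=\tilde\tau(z)+\tilde\tau(z')+\sum_{i\le l}x_iy_i'+\frac12\sum_{i>l}(x_iy_i'-y_ix_i').$$
Thus left translations induce volume preserving affine maps of $\R^j$, and the general case follows.

From now on $2\le h\le 2n+1$, and $V$ denotes the fibre of $E_0^{h-1}$.

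\begin{proposition}\label{thin}
For every $\eta>0$ there is $\sigma>0$ with the following property. Let $R\ge1$, and let $F\subset B(e,1)$ be covered by at most $\sigma R^w$ balls of radius $1/R$. Then there exists $N\in C^2_c(B(e,2),\End V)$, with $\|N\|_{C^2}\le C(n,\eta,R)$, such that for all $v\in V$
$$d_c(Nv)=0,\qquad\scal{Nv}v\ge(\one_F-\eta)|v|^2\quad\text{on }\he .$$
\end{proposition}

\begin{proof}
Fix a finite $1/R$-net of $B(e,1)$. Enlarging $F$, we may assume that it is the intersection of $B(e,1)$ with a union of at most $\sigma R^w$ balls of radius $3/R$ centred in the net. There are finitely many such sets, so the uniform $C^2$ bound will be automatic.

Let $j=h-1$. By irreducibility, there are finitely many $\Theta_a\in\mathrm{Sp}(2n,\R)$ such that the covectors $\Theta_a^*\xi_j$ span $V$. Choose a constant $c$ so that $e_a:=c\,\Theta_a^*\xi_j$ satisfy $\sum_a\scal v{e_a}^2\ge|v|^2$ on $V$.

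By \eqref{proj}, the compact set $P_j(\Theta_a\overline F)$ has measure at most $C\sigma$. Take $g_a\in\mc D(\R^j)$ equal to $1$ on this set, with $0\le g_a\le1$ and $\int g_a\le(C+1)\sigma$. Put $G_a=g_a\circ P_j\circ\Theta_a$. Then $G_a=1$ on $F$, the form $G_ae_a$ is closed, and $\|G_a\|_{L^{2Q}(B(e,2))}\le C\sigma^{1/(2Q)}$.

Let $\beta_a$ be given by Lemma \ref{cutoff} for $G_ae_a$, and set $Nv=\sum_a\scal v{e_a}\,d_c\beta_a$. Then
$$
\scal{Nv}v\ge\chi\sum_aG_a\scal v{e_a}^2-C\sigma^{1/(2Q)}|v|^2\ge\big(\one_F-C\sigma^{1/(2Q)}\big)|v|^2 .
$$
Here $C$ depends only on $n$, so it suffices to take $\sigma$ small.
\end{proof}

\section{Correction of the partial sums}\label{correction}

The next statement is the main step. It does not involve $d_c$. Its proof uses only \eqref{lip} and the fact that balls of radius $t$ have volume $ct^Q$, so it holds in every Carnot group and for every Euclidean space $V$.

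\begin{proposition}\label{core}
Let $L,K\ge1$ and $R\ge2$. Put $\ell_k=R^{-k}$ and
$$\eta=\eta(L):=(8\cdot30^QL)^{-1}.$$
Let $U\subset\he$ be open. Let $b_k:\he\to(0,1]$ for $k\ge0$, and let $u_k\in C^1(\he,V)$, $k\ge1$, vanish outside $U$. Set $F_k=\{b_k>b_{k-1}/4\}$, and assume:
\begin{itemize}
\item[a)] $b_k(z)\le(1+d(z,z')/\ell_k)^Q\,b_k(z')$ for all $z,z'$, and $b_k\le Lb_{k-1}$;
\item[b)] $|u_k|+\ell_k|\nabla u_k|\le Kb_k$;
\item[c)] for each $z\in F_k$ there is $N_{k,z}\in C^2_c(B(z,2\ell_{k-1}),\End V)$ such that $\ell_k^i|\nabla^iN_{k,z}|\le K$ for $i\le2$, and
$$\scal{N_{k,z}v}v\ge\big(\one_{F_k\cap B(z,\ell_{k-1})}-\eta\big)|v|^2\qquad\text{for all }v\in V.$$
\end{itemize}
Then there are $\ell_{k-1}$-separated sets $Z_k\subset F_k$ and vectors $v_{k,z}\in V$, with $|v_{k,z}|\le Cb_k(z)$, such that the maps $\gamma_k:=\sum_{z\in Z_k}N_{k,z}v_{k,z}$ vanish outside $U$ and
$$\Big\|\sum_{i=1}^k(u_i-\gamma_i)\Big\|_{L^\infty}\le C\qquad\text{for all }k.$$
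The constant $C$ depends only on $n,L,K,R$.
\end{proposition}

\begin{proof}
Dividing all $u_k$ by $K$, we may assume that b) holds with constant $1$. Take a maximal $\ell_{k-1}$-separated subset of $F_k$, and let $Z_k$ consist of those of its points $z$ for which $B(z,2\ell_{k-1})\subset U$. These balls overlap at most $5^Q$ times. Put
$$U_k=\{z':B(z',3\ell_{k-1})\subset U\}.$$
The balls $B(z,\ell_{k-1})$, $z\in Z_k$, cover $F_k\cap U_k$. Define
$$c_{k,z}=2^{Q+1}L\,b_{k-1}(z),\qquad D_k=\sum_{z\in Z_k}c_{k,z}N_{k,z}.$$
By a), $c_{k,z}\ge2b_k$ on $B(z,\ell_{k-1})$, and $c_{k,z}\le2\cdot6^QL\,b_{k-1}$ on $B(z,2\ell_{k-1})$. By c) and the choice of $\eta$, it follows that $\scal{D_kv}v\ge(2b_k\one_{F_k}-\frac14b_{k-1})|v|^2$ on $U_k$. Outside $F_k$ we have $2b_k\le\frac12b_{k-1}$. Therefore
\begin{equation}\label{positive}
\scal{D_kv}v\ge\big(2b_k-\tfrac34b_{k-1}\big)|v|^2\quad\text{on }U_k,\qquad\text{and}\qquad|D_k|\le Cb_{k-1}.
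\end{equation}

Let $\eps\in(0,1)$ be small; no constant below depends on it. Define $\Phi_0=0$ and
\begin{equation}\label{recursion}
\Phi_k=\Phi_{k-1}+\eps(u_k-\gamma_k),\qquad\text{where }v_{k,z}:=c_{k,z}\Phi_{k-1}(z).
\end{equation}
We claim that
\begin{equation}\label{claim}
|\Phi_k|\le1-\eps b_k\qquad\text{on }\he .
\end{equation}
This proves the proposition, because $\Phi_k=\eps\sum_{i\le k}(u_i-\gamma_i)$ and $c_{k,z}\le Cb_k(z)$ for $z\in F_k$.

The claim holds for $k=0$. Assume it for all indices less than $k$. Then $|\nabla(u_i-\gamma_i)|\le C/\ell_i$ for $i\le k$. Summing a geometric series and using \eqref{lip}, we get
\begin{equation}\label{osc}
|\Phi_i(z)-\Phi_i(z')|\le C\eps\,d(z,z')/\ell_i\qquad\text{for }i\le k .
\end{equation}
A point outside $U_k$ lies within $3R\ell_k$ of the complement of $U$, where $\Phi_k=0$. At such a point $|\Phi_k|\le C\eps\le1-\eps$ if $\eps$ is small, and \eqref{claim} holds.

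On $U_k$, we rewrite \eqref{recursion} as
$$
\Phi_k=(I-\eps D_k)\Phi_{k-1}+\eps u_k+\eps\sum_{z\in Z_k}c_{k,z}N_{k,z}\big(\Phi_{k-1}-\Phi_{k-1}(z)\big).
$$
By \eqref{osc}, the last term has norm at most $C\eps^2b_{k-1}$. Expand $|v-\eps D_kv|^2$, and use \eqref{positive} and $\sqrt{1+s}\le1+s/2$. This bounds the operator norm:
$$\|I-\eps D_k\|\le1-2\eps b_k+\tfrac34\eps b_{k-1}+C\eps^2b_{k-1}.$$
Consequently
\begin{align*}
|\Phi_k|&\le\big(1-2\eps b_k+\tfrac34\eps b_{k-1}+C\eps^2b_{k-1}\big)(1-\eps b_{k-1})+\eps b_k+C\eps^2b_{k-1}\\
&\le1-\eps b_k-\tfrac14\eps b_{k-1}+C'\eps^2b_{k-1}.
\end{align*}
If $C'\eps\le1/4$, this gives \eqref{claim}.
\end{proof}

\section{Proofs of Theorems \ref{morrey} and \ref{lorentz}}\label{proofs}

The weights $b_k$ will be built from truncated maximal functions. Given $R\ge2$, $r\ge1$ and $0\ne\omega\in\mc M_r$, put $\ell_k=R^{-k}$ and
$$
M_k(z)=\sup\Big\{\Big(\frac1{|B|}\int_B|\omega|^r\Big)^{1/r}:\ B\ni z\text{ is a ball of radius at least }\ell_k\Big\}.
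$$
Then $0<\ell_k^mM_k\le\|\omega\|_{\mc M_r}$.

\begin{lemma}\label{max}
We have:
\begin{itemize}
\item[i)] $M_{k-1}\le M_k\le R^{Q/r}M_{k-1}$, and $M_k(z)\le(1+d(z,z')/\ell_k)^{Q/r}M_k(z')$;
\item[ii)] if $\Lambda\ge1$, then $\{M_k>\Lambda M_{k-1}\}\cap B(z,\ell_{k-1})$ is covered by at most $C_1R^Q\Lambda^{-r}$ balls of radius $\ell_k$, where $C_1$ depends only on $Q$.
\end{itemize}
\end{lemma}

\begin{proof}
For i), multiply the radius of a competing ball by $R$, or increase it by $d(z,z')$.

Each point $z'$ of the set in ii) lies in a ball $B$ of radius at least $\ell_k$ such that
$$\frac1{|B|}\int_B|\omega|^r>\Lambda^rM_{k-1}(z')^r\ge2^{-Q}\Lambda^rM_{k-1}(z)^r .$$
Since $\Lambda\ge1$, the radius of $B$ is less than $\ell_{k-1}$, so $B\subset B(z,3\ell_{k-1})$. Select disjoint balls $B_i$ of this family such that the balls $5B_i$ cover the set. Summing the inequality above gives $\sum|B_i|\le2^Q\Lambda^{-r}|B(z,3\ell_{k-1})|$. Each $5B_i$ is covered by at most $C|B_i|/|B(e,\ell_k)|$ balls of radius $\ell_k$, and ii) follows.
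\end{proof}

In cases (P) and (S), let $u_0$ and $H_t$ be as in Proposition \ref{linear}, and put
$$u_k=\int_{\ell_k}^{\ell_{k-1}}H_t\omega\,\frac{dt}t\qquad\text{for }k\ge1.$$
Take $U=\he$ in case (P), and $U=\Omega$ in case (S). Then $u_k$ vanishes outside $U$, and
\begin{equation}\label{uk}
|u_k|+\ell_k|\nabla u_k|\le C_R\,\ell_k^mM_k .
\end{equation}

\begin{proof}[{\bf Proof of Theorem \ref{morrey} i)}]
Consider (P) or (S), and normalize $\|\omega\|_{\mc M_r}=1$. Let $\mu=mr-(Q-w)$, so that $0<\mu<mr$. Put $L=4^{2Q/\mu}$, and let $\sigma$ be given by Proposition \ref{thin} for $\eta(L)$. Choose $R\ge2$ so large that
$$C_1R^{-\mu/2}\le\sigma\qquad\text{and}\qquad\vartheta:=\frac{2r\log4}{\mu\log R}\le1 .$$
We apply Proposition \ref{core} with $b_k=(\ell_k^mM_k)^\vartheta$.

Hypothesis a) follows from Lemma \ref{max} i), because $R^{\vartheta Q/r}=L$. Hypothesis b) follows from \eqref{uk}, because $\ell_k^mM_k\le b_k$. Next,
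$$F_k=\{M_k>\Lambda M_{k-1}\}\qquad\text{with }\Lambda=R^m4^{-1/\vartheta}=R^{m-\mu/(2r)}\ge1 .$$
By Lemma \ref{max} ii), $F_k\cap B(z,\ell_{k-1})$ is covered by at most $C_1R^{w-\mu/2}\le\sigma R^w$ balls of radius $\ell_k$. After a translation and a dilation, Proposition \ref{thin} provides the fields $N_{k,z}$ required in c), and their columns are $d_c$-closed.

Thus the forms $\gamma_k$ are closed, and the forms
\begin{equation}\label{phik}
\phi_k:=u_0+\sum_{i=1}^k(u_i-\gamma_i)=u^{(\ell_k)}-\sum_{i=1}^k\gamma_i
\end{equation}
are uniformly bounded and vanish outside $U$. By Proposition \ref{linear} iii) and iv), any weak-$*$ limit point $\phi$ of $(\phi_k)$ is a solution.

For (G), solve (P) on the balls $B(e,\lambda)$. By scaling, the constant does not depend on $\lambda$. Take a weak-$*$ limit point as $\lambda\to\infty$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{morrey} ii)}]
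Here $r_h>1$, and it suffices to take $r=r_h$. After a translation and a dilation, we may assume $B(e,2)\subset\Omega$.

Let $j=2n+2-h$, so that $w_j=Q-w$. The set $\Sigma=P_j^{-1}(0)$ is a dilation invariant subgroup. Its Haar measure gives mass $ct^w$ to the balls of radius $t$ centred on $\Sigma$. Let $\Sigma_k$, $k\ge2$, be the open $2^{-k}$-neighbourhood of $\Sigma\cap\overline{B(e,1/2)}$. Counting $2^{-k}$-separated points of $\Sigma$, we find
\begin{equation}\label{tube}
|\Sigma_k\cap B(z,t)|\le Ct^w2^{-k(Q-w)}\qquad\text{for }t\ge2^{-k}.
\end{equation}
By mollifying $\one_{\Sigma_{k+1}}$, we obtain $\psi_k\in\mc D(\Sigma_k)$ with $0\le\psi_k\le1$, $\psi_k=1$ on $\Sigma\cap B(e,1/2)$ and $|\nabla^m\psi_k|\le C2^{km}$. Set
$$G=\sum_{k\ge2}\psi_k/k,\qquad\omega=d_c(G\star\xi_j).$$
Since $m<Q-w$, the series converges in $L^1$ together with its derivatives $\nabla^m$. The function $G$ is supported in $B(e,1)$, so $\omega$ is admissible for all three problems. The sets $\Sigma_k$ are nested, hence
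$$|\omega|^{r_h}\le C\sum_kk^{-r_h}2^{k(Q-w)}\one_{\Sigma_k}\qquad\text{a.e.}$$
Integrate over $B(z,t)$, using \eqref{tube} when $2^{-k}\le t$ and the bound $Ct^Q$ otherwise. Since $r_h>1$, the result is at most $Ct^w=Ct^{Q-mr_h}$. So $\omega\in\mc M_{r_h}$.

Suppose that $\phi$ is a bounded primitive of $\omega$ on $B(e,2)$. Let $g_i\in\mc D(\R^j)$ be a nonnegative approximate identity, and let $\beta_i$ be given by Lemma \ref{cutoff} for $(g_i\circ P_j)\xi_j$. By \eqref{proj}, $\|d_c\beta_i\|_{L^1}\le C$. The form $G\star\xi_j-\phi$ is closed in $B(e,2)$, so
$$
\int G\,(g_i\circ P_j)=\Big|\int(G\star\xi_j)\wedge d_c\beta_i\Big|=\Big|\int\phi\wedge d_c\beta_i\Big|\le C\|\phi\|_{L^\infty(B(e,2))} .
$$
But the lower limit of the left-hand side is at least $\sum_k\frac1k\int_\Sigma\psi_k=\infty$, a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{lorentz}}]
\emph{Step 1: the estimate.} Consider (P) or (S). Let $L=2$, and let $\sigma$ be given by Proposition \ref{thin} for $\eta(2)$. Choose first $R\ge2^{2Q+3}$ with $C_18^Q\le\sigma R^w$, and then $r\in(1,p)$ with $R^{Q/r-m}\le2$. We have $\|\omega\|_{\mc M_r}\le C\|\omega\|_{L^{p,q}}$, and we normalize $\|\omega\|_{\mc M_r}=1$.

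This time we take $b_k=\ell_k^mM_k$. Hypotheses a) and b) of Proposition \ref{core} hold by Lemma \ref{max} i) and \eqref{uk}. Moreover $F_k=\{M_k>\frac14R^mM_{k-1}\}$. So the number of balls of radius $\ell_k$ needed to cover $F_k\cap B(z,\ell_{k-1})$ is at most
\begin{equation}\label{count}
C_14^rR^{Q-mr}\le C_18^Q ,
\end{equation}
and c) follows from Proposition \ref{thin}. As before, the forms \eqref{phik} are uniformly bounded, and a weak-$*$ limit point $\phi$ is a solution.

It remains to estimate the derivatives of the corrections. We have
$$|\nabla^m\gamma_k|\le C\sum_{z\in Z_k}M_k(z)\one_{B(z,2\ell_{k-1})}.$$
If $z\in F_k$ and $z'\in B(z,\ell_k)$, then Lemma \ref{max} i) and the choice of $R$ give
$$M_k(z')\ge2^{-Q}M_k(z),\qquad M_{k-1}(z')\le2^QM_{k-1}(z)\le2^{-Q-1}M_k(z).$$
Hence $M_k(z)\le2^{Q+1}(M_k-M_{k-1})$ on $B(z,\ell_k)$. Since $R$ is fixed, it follows that
$$|\nabla^m\gamma_k|\le CA_{3\ell_{k-1}}(M_k-M_{k-1}).$$
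The differences $M_k-M_{k-1}$ are nonnegative, and their sum is at most $(M|\omega|^r)^{1/r}$. By Lemma \ref{spread}, and since $r<p$,
$$\Big\|\sum_k|\nabla^m\gamma_k|\Big\|_{L^{p,q}}\le C\|(M|\omega|^r)^{1/r}\|_{L^{p,q}}\le C\|\omega\|_{L^{p,q}} .$$
Together with Proposition \ref{linear} v), this bounds $\nabla^m\phi_k$ in $L^{p,q}$. The bound passes to $\phi$ by lower semicontinuity. Case (G) follows by exhausting $\he$ with balls, as above.

\emph{Step 2: continuity for {\rm(P)} and {\rm(S)}.} Let $q<\infty$. If $\omega$ is bounded, then $M_k\le\|\omega\|_{L^\infty}$, so $u_k$ and $\gamma_k$ are $O(\ell_k^m)$. Then $\phi_k$ converges uniformly, and $\phi$ is continuous. It has compact support, since the proof of Lemma \ref{max} shows that $F_k$ lies within distance $2$ of $\Omega$.

For general $\omega$, the forms $\one_\Omega\,d_cu^{(t)}$ are bounded and admissible. They tend to $\omega$ in $L^{p,q}$, by Proposition \ref{linear} iv) and dominated convergence. So $\omega=\sum_i\omega^i$, with $\omega^i$ bounded and admissible and $\sum\|\omega^i\|_{L^{p,q}}\le C\|\omega\|_{L^{p,q}}$. The sum of the corresponding solutions converges uniformly and has the required properties.

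\emph{Step 3: continuity for {\rm(G)}.} Forms in $d_c\mc D(\he,E_0^{h-1})$ are covered by case (S) on large balls, with a uniform constant. By the summation argument of Step 2, it suffices to show that $\omega$ is a limit of such forms in $L^{p,q}$.

Formula \eqref{cartan} holds for the convolution operators \eqref{conv} for all $t>0$. Therefore
$$\omega*\kappa^0_t-\omega*\kappa^0_{1/t}=d_cu,\qquad u=\int_t^{1/t}s^m\omega*\kappa_s\,\frac{ds}s .$$
As $t\to0$, the left-hand side tends to $\omega$ a.e.\ and is dominated by $CM\omega$, so it converges in $L^{p,q}$. For fixed $t$, the form $u$ is smooth and all $\nabla^iu$ belong to $L^{p,q}$. Hence $d_c((\chi\circ\delta_{1/\lambda})u)\to d_cu$ in $L^{p,q}$ as $\lambda\to\infty$.
\end{proof}

\section{Carnot groups: proof of Theorem \ref{carnot}}\label{sec carnot}

We equip $\G$ with its Carnot--Carath\'eodory distance. Rumin's complex on $\G$ \cite{R99,BFTT} comes with operators $\iota,\pi$ as in Section \ref{prelim}. Each $E_0^j$ is a direct sum of subspaces of pure weight, and its left-invariant sections are closed. Let $V$ be the subspace of weight $w$ of the fibre of $E_0^{h-1}$. Since $w\ge1$ and no weight exceeds $Q$, only indices $m<Q$ occur.

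\medskip\noindent\emph{The linear part.} Define $S_t$ and $H_t$ as in Proposition \ref{linear}, using $\Psi_{t,\zeta}(z)=z\cdot\delta_t\zeta$ and $\psi\in\mc D(B(e,1))$. Then \eqref{cartan} holds, and $S_t\omega\to\omega$ in the sense of distributions. By scaling, the component of weight $a$ of $H_t\omega_m$ satisfies
\begin{equation}\label{graded}
|\nabla^i(H_t\omega_m)_a|\le Ct^{w-a+m-i}A_t\omega_m .
\end{equation}
Take $\lambda$ so large that $B(e,\lambda-1)$ contains a closed Euclidean ball containing $B(e,1)$. The form $\iota S_1\omega$ is smooth and closed on this Euclidean ball, and each of its derivatives is bounded by $C\|\omega\|_{L^1}$. The Poincar\'e lemma, followed by $\pi$, gives a primitive $u_0$ of $S_1\omega$ on $B(e,1)$ that is bounded by $C\|\omega\|_{L^1}$. So $u^{(t)}=u_0+\int_t^1H_s\omega\,ds/s$ is a primitive of $S_t\omega$ there.

Since $t^mA_t\omega_m\le C\|\omega_m\|_{L^{Q/m,\infty}}$, estimate \eqref{graded} bounds the components of $u^{(t)}$ of weight less than $w$, uniformly in $t$. Only the component of weight $w$ needs a correction.

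\medskip\noindent\emph{The weights.} Let $R\ge4$, to be fixed below, and let $u_k$ be the component of weight $w$ of $\int_{\ell_k}^{\ell_{k-1}}H_t\omega\,dt/t$. For each $m$ with $\omega_m\ne0$, choose $\varrho_m\in(1,Q/m)$ with $R^{Q/\varrho_m-m}\le2$. Let $M_k^{(m)}$ be the truncated maximal function of $\omega_m$ with exponent $\varrho_m$, and put
$$b_k=\max_m\ell_k^mM_k^{(m)}.$$
We normalize $\sum\|\omega_m\|_{L^{Q/m,\infty}}$ to be a small constant, so that $b_k\le1$. Hypotheses a) and b) of Proposition \ref{core} hold with $L=2$ and $U=\G$. The set $F_k$ is contained in the union of the sets $\{M_k^{(m)}>\frac14R^mM^{(m)}_{k-1}\}$. As in \eqref{count}, $F_k\cap B(z,\ell_{k-1})$ is covered by at most $n_0$ balls of radius $\ell_k$, where $n_0$ does not depend on $R$. We keep only balls that meet $B(z,\ell_{k-1})$.

\medskip\noindent\emph{The matrix fields.} Each $v\in V$, viewed as a left-invariant form, has a smooth primitive $\beta_v$, which we take linear in $v$. Let $N^0v$ be the component of weight $w$ of $d_c(\chi\beta_v)$. Then $N^0$ is supported in $B(e,2)$ and equals the identity on $B(e,1)$. Put $C_0=\sup\|N^0\|$ and $\mu=C_0/(1+C_0)$, and define
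$$N^1=(1-\mu)\sum_{i=0}^{J-1}\mu^i\,N^0\circ\delta_{2^{-i}} .$$
This field is supported in $B(e,2^J)$, and equals $(1-\mu^J)I$ on $B(e,1)$. On $B(e,2^{i+1})\setminus B(e,2^i)$, with $0\le i<J$, we have
$$\scal{N^1v}v\ge\big(-C_0(1-\mu)\mu^i+\mu^{i+1}-\mu^J\big)|v|^2=-\mu^J|v|^2 .$$
Choose $J\ge1$ with $n_0\mu^J\le\eta(2)$, and then $R=2^{J+1}$. Transport $N^1$ by the translations and dilations that send $B(e,1)$ onto the covering balls, and let $N_{k,z}$ be the sum of these copies. Then hypothesis c) holds.

\medskip\noindent\emph{Conclusion.} For $t\le1$, the closed form $t^w\delta_{1/t}^*d_c(\chi\beta_v)$ has component $(N^0\circ\delta_{1/t})v$ in weight $w$, and its other components are $O(t|v|)$. Hence each $\gamma_k$ given by Proposition \ref{core} is the component of weight $w$ of a closed form $\tilde\gamma_k$ whose other components are $O(\ell_k)$. The forms $u^{(\ell_k)}-\sum_{i\le k}\tilde\gamma_i$ are therefore uniformly bounded on $B(e,1)$. A weak-$*$ limit point is the required primitive.

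Suppose finally that $E_0^{h-1}$ has only one weight. The components of $d_c$ with values in weights at most $w$ are homogeneous of order at most $0$ and kill constants, so they vanish. Since left-invariant sections of $E_0^h$ are exact, all weights of $E_0^h$ exceed $w$. In this case the inequality is invariant under dilations, and the global statement follows by exhausting $\G$ with balls. \qed

\end{document}
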